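\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\title[Integrable Geodesic Flows in Cohomogeneity One]
{Integrable Geodesic Flows on Cohomogeneity One Manifolds and Exotic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed manifold with a cohomogeneity one action of a
compact connected Lie group carries a smooth invariant metric whose geodesic
flow is Liouville integrable and whose Jacobi fields grow at most
polynomially. In particular, the topological entropy is zero. The same holds
for free quotients of products of such manifolds and homogeneous spaces. As a
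consequence, metrics with these properties exist on all exotic $7$-spheres, on
all Kervaire spheres and on all linear $S^7$-bundles over $S^8$.
\end{abstract}

\maketitle

\section{Introduction}

The classical integrable geodesic flows live on a few manifolds: spheres, tori
and the rotation group. The work of Manakov \cite{Ma}, Mishchenko and Fomenko
\cite{MF} and Thimm \cite{Th} brought Lie theory into the subject, and its
methods were later extended to all compact homogeneous spaces and biquotients.
Which other manifolds carry integrable geodesic flows is largely unknown. In
this paper we treat the next class in the order of decreasing symmetry, the
manifolds on which a compact group acts with orbits of codimension one.

\subsection{Integrability}
Let $N$ be a closed Riemannian manifold of dimension $n$. Metrics and functions
are of class $C^\infty$. We describe the metric by the squared norm
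$E:T^*N\to\R$. The Hamiltonian vector field and the flow of a function $F$ are
denoted by $X_F$ and $\varphi_F^\tau$. Up to a factor $2$ in time,
$\varphi_E^\tau$ is the geodesic flow.

The flow is {\it Liouville integrable} if there are Poisson-commuting functions
$f_1=E,f_2,\dots,f_n$ on $T^*N$ that are independent on an open set of full
measure.

A symmetric system usually moves on tori of dimension smaller than $n$. By
{\it generalized action-angle coordinates} we mean coordinates $(I,\phi,x,y)$
on an open set of the form $T^k\times B$, $B\subset\R^{2n-k}$, in which the
symplectic form is $\sum dI_i\wedge d\phi_i+\sum dx_j\wedge dy_j$ and $E$
depends only on $I_1,\dots,I_k$. The motion is then quasi-periodic on the
isotropic tori $T^k\times\{b\}$. This is the normal form of {\it noncommutative
integrability}. Nekhoroshev's theorem \cite{Ne} provides it near a compact
connected level set of $2n-k$ independent functions, if the first $k$ of them,
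$F_1=E,F_2,\dots,F_k$, commute with all of them. The actions $I_1,\dots,I_k$
are then independent functions of $F_1,\dots,F_k$.

\subsection{Topological Entropy}
Smooth integrals say little about the flow on the set where they are dependent.
Bolsinov and Taimanov \cite{BT} found a Liouville integrable geodesic flow with
positive topological entropy. According to the recent preprints \cite{CJ,LLZ},
this cannot happen for analytic metrics and integrals.

Thus a second question is which manifolds have a metric with zero topological
entropy (see Paternain and Petean \cite{PP}). The restriction is severe. By
results of Gromov and Yomdin, a simply connected manifold with such a metric is
rationally elliptic (see \cite{Pa}). Our metrics will have both properties.

\subsection{Homogeneous Spaces and Biquotients}
Let $G$ be a compact connected Lie group. Fix an $\Ad_G$-invariant scalar
product on $\g$ and use it to identify $\g^*$ with $\g$. For a $G$-manifold
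$M$, let $\Phi:T^*M\to\g$ be the momentum mapping and put
\begin{equation}\label{C}
C=|\Phi|^2,\qquad\text{so that}\qquad
\varphi_C^\tau(z)=\exp(2\tau\Phi(z))\cdot z .
\end{equation}
The function $C$ commutes with all $G$-invariant functions. If $M=G/H$, it is
the Hamiltonian of the normal metric.

After the examples of Paternain and Spatzier \cite{PS} and Bazaikin \cite{Ba},
Bolsinov and Jovanovi\'c \cite{BJ1,BJ2} proved that normal metrics on all
homogeneous spaces and biquotients of compact groups have integrable geodesic
flows. Their noncommuting integrals are polynomial in momenta, while the
commuting ones are smooth. Commuting polynomial integrals are conjectured to
exist on every $G/H$. Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ}
constructed them on $SO(n)/SO(k_1)\times\dots\times SO(k_r)$ by passing from
singular Manakov flows to their quotients.

One of the examples in \cite{PS} is the exotic $7$-sphere of Gromoll and Meyer.
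No other exotic sphere is a biquotient \cite{KZ,To}. As far as we know, no
other exotic sphere was known to have an integrable geodesic flow, or a metric
with zero entropy.

\subsection{Cohomogeneity One Manifolds}\label{structure}
Suppose that $M$ is closed and connected and $\dim M/G=1$. Let $P=G/H$ be a
principal orbit. The $G$-equivariant diffeomorphisms of $P$ form a compact Lie
group $\Gamma\cong N_G(H)/H$. By Mostert's theorem (see \cite{Mo,Bre}) there
are two possibilities.

If $M/G$ is a circle, then $M$ is the mapping torus of an element of $\Gamma$,
and only the connected component of this element matters. Every component of
$\Gamma$ contains an element of finite order. Hence the action extends to a
transitive action of $G\times S^1$, and we regard $M$ as a homogeneous space of
that group.

If $M/G$ is an interval, then
\begin{equation}\label{double}
M=M_-\cup_P M_+,\qquad M_\pm=G\times_{K_\pm}D_\pm .
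\end{equation}
Here $D_\pm$ is a Euclidean ball, on which the closed subgroup $K_\pm\subset G$
acts orthogonally and transitively on the boundary. The antipodal maps of
$D_\pm$ induce involutions $w_\pm\in\Gamma$ of the common boundary $P$.

It is easy to find integrable metrics on $M_-$ and $M_+$ that match along a
normal metric on $P$. Gluing along such a metric is familiar from the
constructions of nonnegative curvature by Cheeger \cite{Ch} and by Grove and
Ziller \cite{GZ}. The difficulty is that each half has its own integral, the
squared angular momentum $Q_\pm$ of the ball $D_\pm$, and that $Q_-$ and $Q_+$
need not commute. A geodesic that visits both halves undergoes two different
twists in turn, and there is no reason for their composition to be integrable.

We remove the twists. The centre of each ball is given a metric that acts as
the antipodal map on all geodesics of small angular momentum. Between the two
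halves we place a barrier, proportional to the integral $C$, which only such
geodesics can cross. The geodesics that cross it see just the involutions
$w_\pm$. The others stay in one half and keep the integral of that half.

\subsection{Outline of the Paper}
In Section 2 we construct the metric and describe its geodesics. Sections 3 and
4 contain the main results. They concern the manifolds
\begin{equation}\label{N}
N=(M_1\times\dots\times M_r)/U,
\end{equation}
where $M_i$ is a closed connected manifold of cohomogeneity zero or one under a
compact connected group $G_i$, and $U\subset G_1\times\dots\times G_r$ is a
closed subgroup acting freely. We prove that {\it every such $N$ has a metric
whose geodesic flow is Liouville integrable} (Theorem \ref{integrable}) {\it
and whose Jacobi fields grow at most polynomially, so that the topological
entropy is zero} (Theorem \ref{growth}). This is false in cohomogeneity two. In
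Section 5 we apply the results to exotic spheres and sphere bundles. An
estimate for systems with one degree of freedom is proved in the Appendix.

In the case (\ref{double}) our metrics are smooth but not analytic. The
commuting integrals are smooth, as in \cite{BJ2}. We do not obtain a complete
set of polynomial integrals, and the conjecture studied in \cite{DGJ} is not
settled here.

\section{Geodesic Flows on Cohomogeneity One Manifolds}

\subsection{Transparent Caps}
The profile of the metric near the centre of a ball is defined by an Abel
transform, as in the theory of Zoll surfaces of revolution
\cite[Chapter 4]{Be}. One may think of it as a superposition of round
hemispheres of radii $R\ge1$.

Choose a smooth function $m\ge0$ on $[0,\infty)$ such that
$$
m=0\ \text{ on }[0,1],\qquad m(R)=(R\log R)^{-2}\ \text{ for large }R,\qquad
\int_0^\infty m\,dR=1 .
$$
For $\rho\in\R$ put
$$
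h(\rho)=\int_0^\infty m\bigl(\sqrt{\rho^2+x^2}\,\bigr)\,dx
=\int_{|\rho|}^\infty\frac{R\,m(R)\,dR}{\sqrt{R^2-\rho^2}},
\qquad t(\rho)=\int_0^\rho h .
$$
The function $h$ is smooth, even and positive, and $h(0)=1$. Hence $t(\rho)$ is
an odd diffeomorphism of $\R$ onto $(-L,L)$, where
$$
L=\frac\pi2\int_0^\infty R\,m(R)\,dR<\infty .
$$
Let $\rho(t)$ be its inverse and define
$$
u(t)=\rho(t)^{-2}\quad(0<t<L),\qquad u(t)=0\quad(t\ge L).
$$

\begin{lemma}\label{profile}
The function $u$ is smooth on $(0,\infty)$, $u'<0$ on $(0,L)$, and
$u(t)-t^{-2}$ extends to a smooth even function on $\R$. For $0<b<1$,
\begin{equation}\label{abel}
\int_b^\infty\frac{\rho\,h(\rho)\,d\rho}{\sqrt{\rho^2-b^2}}=L,\qquad
\int_b^\infty\frac{b\,h(\rho)\,d\rho}{\rho\sqrt{\rho^2-b^2}}=\frac\pi2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\rho(t)$ is odd, $\rho'>0$ and $\rho'(0)=1$. This gives the sign
of $u'$ and the behaviour at $t=0$.

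For smoothness at $t=L$, put $\partial=\rho\,d/d\rho$ and
$$
B(\rho)=\rho\,h(\rho)=\rho^2\int_0^\infty m\bigl(\rho\sqrt{1+x^2}\,\bigr)\,dx .
$$
Since $(R\,d/dR)^jm=O(R^{-2})$, every $\partial^jB$ is bounded as
$\rho\to\infty$. Integrating only over $0\le x\le1$, we get
$B\ge c(\log\rho)^{-2}$ for large $\rho$, with $c>0$. As $d/dt=B^{-1}\partial$,
it follows that $u^{(j)}(t)=O(\rho^{-2}(\log\rho)^{4j})$. Thus $u$ and all its
derivatives tend to zero as $t\to L$.

For $0<b<R$, the substitution $x=\rho^2$ gives
$$
\int_b^R\frac{\rho\,d\rho}{\sqrt{(\rho^2-b^2)(R^2-\rho^2)}}
=\int_b^R\frac{bR\,d\rho}{\rho\sqrt{(\rho^2-b^2)(R^2-\rho^2)}}=\frac\pi2 .
$$
Since $R>b$ on the support of $m$, Fubini's theorem yields (\ref{abel}).
\end{proof}

On $T^*\R^{l+1}$, $l\ge0$, with canonical coordinates $(q,\xi)$, put
\begin{equation}\label{A}
t=|q|,\qquad Q=|q|^2|\xi|^2-\langle q,\xi\rangle^2,\qquad
A=|\xi|^2+(u(t)-t^{-2})\,Q .
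\end{equation}
The function $Q$ is the squared norm of the momentum mapping of $SO(l+1)$. The
function $A$ is smooth by Lemma \ref{profile}. It is $O(l+1)$-invariant, so
$\{A,Q\}=0$. For $q\ne0$ we use polar coordinates $(t,p,\eta)$, where $p$ is
conjugate to $t$ and $\eta\in T^*S^l$. Then $Q=|\eta|^2$ is the Hamiltonian of
the unit sphere and
$$
A=p^2+u(t)\,Q .
$$
The flow of $A$ is complete, because $\xi$ and $\dot t$ are bounded along every
trajectory.

\begin{lemma}\label{cap}
A trajectory of $A$ with $Q<A$ spends time exactly $L/\sqrt A$ over the ball
$t\le L$. If it enters at $(L,-\sqrt A,\eta)$, then it leaves at
$(L,\sqrt A,\eta')$, where $\eta'$ is the image of $\eta$ under the cotangent
lift of the antipodal map.
\end{lemma}

\begin{proof}
If $Q=0$, then $dQ=0$, so the trajectory is one of $|\xi|^2$. It runs along a
line through the origin with speed $2\sqrt A$, and the claim is clear.

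If $Q>0$, put $b=\sqrt{Q/A}<1$. We have $\dot t=\pm2\sqrt{A-uQ}$, with a single
turning point at $\rho=b$. The point $\eta$ follows a geodesic of the unit
sphere with speed $2u\sqrt Q$. The time spent over the ball and the length
covered on the sphere are
$$
\int_{t(b)}^L\frac{dt}{\sqrt{A-uQ}}=\frac L{\sqrt A},\qquad
\int_{t(b)}^L\frac{2u\sqrt Q\,dt}{\sqrt{A-uQ}}=\pi,
$$
by (\ref{abel}). Moving by the length $\pi$ along geodesics of the unit sphere
is the lift of the antipodal map.
\end{proof}

\subsection{The Metric}
In the rest of this section $M$ is of the form (\ref{double}).

\begin{lemma}\label{finite}
The decomposition (\ref{double}) can be chosen so that $w_+w_-$ has finite
order.
\end{lemma}

\begin{proof}
Let $S$ be the closure in $\Gamma$ of the group generated by $w=w_+w_-$. Its
identity component $S^0$ is a torus, and conjugation by $w_+$ inverts every
element of $S$. Choose $j\ge1$ with $w^j\in S^0$, and $\gamma\in S^0$ with
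$\gamma^{2j}=w^{-j}$. Compose the identification $\partial M_+\to P$ with
$\gamma$. Since $\gamma$ is equivariantly isotopic to the identity, the glued
manifold is equivariantly diffeomorphic to $M$. The element $w$ is replaced by
$\gamma w_+\gamma^{-1}w_-=\gamma^2w$, whose $j$-th power is trivial.
\end{proof}

Fix such a decomposition, with balls $D_\pm$ of radius $L+1$. The space
$T^*M_\pm$ is the symplectic reduction of $T^*G\times T^*D_\pm$ by $K_\pm$ at
zero. The functions (\ref{A}) descend to $G$-invariant functions
$t,Q_\pm,A_\pm$ on it. The function $C$ comes from the bi-invariant metric on
the factor $T^*G$.

The part $t>0$ of $M_\pm$ is $(0,L+1]\times P$. There $Q_\pm$ and $C$ are
invariant quadratic forms on $T^*P$, independent of $t$, and $C$ is positive
definite. Choose constants $\kappa>0$ and $a$ such that
\begin{equation}\label{kappa}
Q_\pm\le\kappa\,C,\qquad a>1+\kappa .
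\end{equation}
By continuity the first inequality holds on all of $T^*M_\pm$. Let $v$ be a
smooth function on $\R$ with
$$
v=1\ \text{ on }(-\infty,L],\qquad v'>0\ \text{ on }(L,L+1),\qquad
v=a\ \text{ on }[L+1,\infty).
$$
We define
\begin{equation}\label{E}
E=A_\pm+v(t)\,C\qquad\text{on }T^*M_\pm .
\end{equation}
This form is positive definite. Indeed, at $t=0$ it is the reduction of
$|\xi|^2+C$, while for $t>0$ it equals $p^2+uQ_\pm+vC\ge p^2+C$.

We call the sets $\{t\le L\}\subset M_\pm$ the {\it caps}, and their complement
in $M$ the {\it band}. Put $\ell=2L+2$, and let $s=t$ on $M_-$ and $s=\ell-t$
on $M_+$. The band is then $(L,L+2)\times P$. Let $\tilde v$ be the even
$\ell$-periodic function that equals $v$ on $[0,L+1]$. It is smooth. Over the
band, $E$ coincides with the {\it model Hamiltonian}
\begin{equation}\label{model}
\tilde E=p_s^2+\tilde v(s)\,C\qquad\text{on }T^*(\R\times P).
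\end{equation}
In particular, (\ref{E}) defines a smooth $G$-invariant metric on $M$.

\subsection{Periodicity of the Motion}
We have $E\ge C$ everywhere, and $E\ge aC$ over $M_-\cap M_+$. Hence the {\it
chambers}
$$
W_0=\{E>aC\},\qquad W_\pm=\{C<E<aC\}\cap T^*M_\pm
$$
are disjoint open sets, invariant under the flows of $E$ and $C$. Their
complement is the union of the {\it walls} $E=C$ and $E=aC$. The function
$Q_\pm$ commutes with $t^2$, $A_\pm$ and $C$. It is therefore an integral on
$W_\pm$, and its flow preserves $W_\pm$.

\begin{theorem}\label{periodic}
{\rm(i)} On each of the sets $W_0$ and $W_\pm\cap\{Q_\pm=0\}$ there are smooth
functions $\tau>0$ and $\alpha$ of $(E,C)$ such that
$\varphi_E^\tau(z)=\varphi_C^\alpha(z)$.

{\rm(ii)} On $W_\pm\cap\{Q_\pm>0\}$ there are smooth functions $\tau>0$,
$\alpha$, $\beta$ of $(E,C,Q_\pm)$ such that
$\varphi_E^\tau(z)=\varphi_C^\alpha\varphi_{Q_\pm}^\beta(z)$.
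\end{theorem}

For the proof we compare the flow with the model. The maps
$$
\sigma_-(s,x)=(-s,w_-x),\qquad \sigma_+(s,x)=(2\ell-s,w_+x)
$$
generate an infinite dihedral group $\Sigma$ acting on $\R\times P$. It acts
faithfully on $\R$, with fundamental domain $[0,\ell]$. Its cotangent lift
preserves $\tilde E$, since the equivariant maps $w_\pm$ preserve $\Phi$. We
call a trajectory of $E$, or a segment of one, {\it transparent} if $Q_\pm<E-C$
at all its points over the cap of $M_\pm$, for both signs.

\begin{lemma}\label{unfold}
Let $z$ lie over the band and let the segment $\varphi_E^{[0,\tau]}(z)$ be
transparent. Then $\varphi_E^\tau(z)$ lies over the band if and only if
$\sigma\varphi_{\tilde E}^\tau(z)$ does for some $\sigma\in\Sigma$. In that
case $\varphi_E^\tau=\sigma\varphi_{\tilde E}^\tau$ in a neighbourhood of $z$.
\end{lemma}

\begin{proof}
The two trajectories agree until they leave the band. Suppose they do so at the
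point $(L,-\sqrt A,y)$, where $y\in T^*P$ and $A=E-C>0$. Over the cap of $M_-$
the flow of $E$ is the composition of the commuting flows of $A_-$ and $C$. By
Lemma \ref{cap}, after the time $\tau_0=L/\sqrt A$ the trajectory of $E$ leaves
the cap at
$$
\bigl(L,\sqrt A,\,w_-\varphi_C^{\tau_0}(y)\bigr).
$$
In the same time the model trajectory crosses $[-L,L]$ and arrives at the point
$(-L,-\sqrt A,\varphi_C^{\tau_0}(y))$. These two points differ by $\sigma_-$. A
passage through the other cap gives $\sigma_+$ in the same way. Induction on
the number of passages proves the equivalence, and the equality at $z$.

A compact transparent segment avoids the closed sets
$\{t\le L,\ Q_\pm\ge E-C\}$, so nearby segments are transparent too. The
element $\sigma$ is determined by the component of $\R\setminus\ell\Z$ over
which the model segment ends. It is therefore locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
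(i) All trajectories in question are transparent. On $W_0$ this follows from
(\ref{kappa}), which gives
$$
E-C>(a-1)\,C\ge\kappa\,C\ge Q_\pm ,
$$
and on $W_\pm\cap\{Q_\pm=0\}$ it is evident. By Lemma \ref{cap} each of these
trajectories meets the band. Since the flows of $E$ and $C$ commute, we may
assume that $z$ lies over the band.

In the model system, $(s,p_s)$ moves in the potential $C\tilde v(s)$, and the
component in $T^*P$ moves by $\varphi_C^\alpha$, where $\alpha$ is the time
integral of $\tilde v(s)$.

Let $z\in W_0$ and let $j$ be the order of $w_+w_-$. Then $p_s$ never vanishes,
and $s$ changes by $\pm2j\ell$ in the time
$$
\tau=\int_0^{2j\ell}\frac{ds}{2\sqrt{E-\tilde v(s)C}} .
$$
The translation $(\sigma_+\sigma_-)^j:(s,x)\mapsto(s+2j\ell,x)$ belongs to
$\Sigma$. Hence Lemma \ref{unfold} gives
$\varphi_E^\tau(z)=\varphi_C^\alpha(z)$. Both $\tau$ and $\alpha$ are smooth in
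$(E,C)$.

Let $z\in W_\pm$ and $Q_\pm=0$. Since $C<E<aC$, the point $(s,p_s)$ runs along
a closed level curve without equilibria in one well of $C\tilde v$. Take for
$\tau$ its period and apply Lemma \ref{unfold} with $\sigma=1$. For a regular
closed level curve, the period and the time integrals over a period depend
smoothly on the parameters.

(ii) The trajectory stays in $0<t<L+1$. In the coordinates $(t,p,y)$,
$y\in T^*P$, the flow is
\begin{equation}\label{skew}
\begin{gathered}
\varphi_E^\tau(t,p,y)=
\bigl(t(\tau),p(\tau),\varphi_C^\alpha\varphi_{Q_\pm}^\beta(y)\bigr),\\
\alpha=\int_0^\tau v(t(\tau'))\,d\tau',\qquad
\beta=\int_0^\tau u(t(\tau'))\,d\tau',
\end{gathered}
\end{equation}
where $(t,p)$ moves in the potential $V=Cv+Q_\pm u$. We have $V'<0$ on $(0,L)$
and $V'>0$ on $(L,L+1)$, while $V(0+)=\infty$, $V(L)=C$ and $V(L+1)=aC$. Thus
$p^2+V=E$ is again a closed curve without equilibria, and we take for $\tau$
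its period.
\end{proof}

\section{Integrability of the Submersion Metrics}

Let $N$ be a manifold (\ref{N}) of dimension $n\ge1$. As explained in
\S\ref{structure}, after enlarging some of the groups $G_i$ we may assume that
each $M_i$ is homogeneous or of the form (\ref{double}). In the first case we
give it the normal metric $E_i=C_i$, and regard $T^*M_i$ as a single chamber.
In the second case $E_i$ is the metric (\ref{E}). From now on
$$
M=M_1\times\dots\times M_r,\qquad G=G_1\times\dots\times G_r,\qquad
E=E_1+\dots+E_r .
$$
Let $\mathfrak u$ be the Lie algebra of $U$. The set
$Z=\Phi^{-1}(\mathfrak u^\perp)$ is a vector subbundle of $T^*M$, and
$T^*N=Z/U$. A $G$-invariant function on $T^*M$ induces a function on $T^*N$.
Its flow preserves $Z$ and projects to the flow of the induced function. In
particular, $E$ induces the submersion metric on $N$, which we denote by
$ds^2_N$.

\begin{theorem}\label{integrable}
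{\rm(i)} The geodesic flow of $ds^2_N$ has generalized action-angle coordinates
near every point of an open set of full measure in $T^*N$.

{\rm(ii)} The geodesic flow of $ds^2_N$ is Liouville integrable.
\end{theorem}

\begin{corollary}
Every closed connected cohomogeneity one manifold of a compact connected Lie
group has an invariant metric with Liouville integrable geodesic flow.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{integrable}]
(i) The set $Z$ may consist of points at which $\Phi$ is a singular element of
$\g$, so all genericity conditions are imposed within $Z$. Remove from $Z$ the
following closed sets:
\begin{itemize}
\item[(a)] the zero section and the walls of all factors;
\item[(b)] the points where the dimension of the stabilizer $G_{\Phi(z)}$
exceeds its minimum on $Z$;
\item[(c)] the zeros of each function $Q_{i,\pm}$ that does not vanish
identically on the part of $Z$ where it is defined.
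\end{itemize}
These sets have measure zero. It is enough to check this over the principal
part of $M$, which is a product of intervals with $P_1\times\dots\times P_r$.
There $Z$ is the product of the cotangent bundles of the intervals with a
connected real-analytic manifold $Z_0$, the conormal bundle of the $U$-orbits
in $P_1\times\dots\times P_r$. When the radial momentum of the $i$-th factor
varies, $C_i$ is constant and $E_i$ is a nonconstant quadratic polynomial. This
settles (a). The maps $\Phi$ and $Q_{i,\pm}$ are analytic maps on $Z_0$, so (b)
and (c) are given by proper analytic subsets of $Z_0$.

Let $Z'$ be the remaining set. Fix a closed Weyl chamber in $\g$. All points of
a relatively open face $\Delta$ have the same connected stabilizer $G_\Delta$,
and $\Ad_G\Delta\cong G/G_\Delta\times\Delta$ is a submanifold of $\g$. The
faces in the boundary of $\Delta$ have stabilizers of larger dimension. By (b),
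the face for which $\Phi(z)\in\Ad_G\Delta$ is therefore locally constant on
$Z'$. Thus $Z'$ is a finite disjoint union of open $U$-invariant sets $O$, on
each of which the face and the chambers of all factors are fixed.

Fix $O$. If the chamber of the $i$-th factor is $W_\pm$ and $Q_{i,\pm}>0$ on
$O$, write $Q_i=Q_{i,\pm}$. For the other indices $Q_i$ is to be omitted from
what follows. Consider the family
$$
\mathcal F=\{E_i,\ Q_i,\ f\circ\Phi\ \vert\ i=1,\dots,r,\ f\in C^\infty(\g)^G\}.
$$
Its members are $G$-invariant and commute, and their flows preserve $O$. We
claim that their Hamiltonian vector fields span the tangent spaces to the
orbits of a smooth torus action on $O$. The action has three parts.

First, the identity component of the centre of $G_\Delta$ acts by
$$
\theta * z=(g\theta g^{-1})\cdot z,\qquad\text{where }\Phi(z)\in\Ad_g\Delta .
$$
This is the torus action of Guillemin and Sternberg \cite{GS}. It is smooth on
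$O$ and commutes with $U$ and with the flows of $\mathcal F$. The vector
$X_{f\circ\Phi}(z)$ is the infinitesimal action of $\nabla f(\Phi(z))$. By the
slice theorem, the gradients of invariant functions at $x\in\g$ fill the centre
of the centralizer $\g_x$. Hence the fields $X_{f\circ\Phi}$ span the tangent
spaces to the orbits of this action.

Second, the flow of $\sqrt{Q_i}$ is $2\pi$-periodic, since it comes from the
unit speed geodesic flow of the unit sphere.

Third, for every factor of the form (\ref{double}), Theorem \ref{periodic}
provides the smooth vector field
$$
Y_i=\tau_iX_{E_i}-\alpha_iX_{C_i}-\beta_iX_{Q_i}
$$
on $O$. Its coefficients are constant along all flows of $\mathcal F$, so its
flow is $1$-periodic.

All these actions commute with each other and with $U$. Since $\tau_i>0$, and
since $C_i$ is of the form $f\circ\Phi$, the claim follows.

The torus action descends to $O/U$. In each component of $O/U$ the principal
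orbits fill an open set of full measure, in which they are the fibres of a
locally trivial fibration. Consider a principal orbit, of dimension $k$. Since
$X_E\ne0$, we can choose linear combinations $F_1=E,F_2,\dots,F_k$ of members
of $\mathcal F$ whose Hamiltonian vector fields form a basis of its tangent
spaces, and hence of the tangent spaces to nearby orbits. These functions are
constant on the orbits. Complete them to local coordinates on the
$(2n-k)$-dimensional orbit space. They commute with every function that is
constant on the orbits. Nekhoroshev's theorem now gives (i).

(ii) We use the gluing method of Brailov and of Bolsinov and Jovanovi\'c
\cite{BJ2}, keeping track of the measure. For $n=1$ there is nothing to prove.
In a chart from (i), the functions $(F,x,y)$ are coordinates on the space of
tori. Call the union of the tori over a closed round ball in these coordinates
a {\it tube}. If the ball has centre $(F^0,x^0,y^0)$ and radius $\varepsilon$,
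put
\begin{align*}
g_i&=(F_i-F_i^0)^2, && i=1,\dots,k,\\
g_{k+j}&=(x_j-x_j^0)^2+(y_j-y_j^0)^2, && j=1,\dots,n-k .
\end{align*}
These functions commute with each other and with $E$. Inside the tube define
$$
\chi=\exp\Bigl(-\frac1{\varepsilon^2-g_1-\dots-g_n}\Bigr),\qquad
f_2=\chi,\qquad f_j=\chi g_j\quad(j=3,\dots,n),
$$
and extend $f_2,\dots,f_n$ by zero to smooth functions on $T^*N$. They commute
with each other and with $E$. Inside the tube,
$dE\wedge df_2\wedge\dots\wedge df_n$ is a nonvanishing multiple of
$dF_1\wedge dg_2\wedge\dots\wedge dg_n$, so it is nonzero almost everywhere.

There is a countable family of disjoint tubes whose union has full measure.
Indeed, take countably many charts of finite volume covering the set in (i),
and list them so that each occurs infinitely often. At each step, the part of
the current chart outside the finitely many tubes already chosen is an open
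union of tori. By Vitali's theorem, at least half of its volume can be covered
by finitely many disjoint tubes contained in it. Add these to the family.

Finally, sum the functions $f_j$ over all tubes, with positive coefficients
decreasing so fast that the series converge in $C^\infty$. Together with $E$,
the sums are commuting functions, independent on an open set of full measure.
\end{proof}

\section{Jacobi Fields and Topological Entropy}

The next theorem concerns all geodesics, including those on which the integrals
are dependent. Norms of differentials are taken with respect to any fixed
Riemannian metric on the phase space.

\begin{theorem}\label{growth}
For the metric $ds^2_N$ there is a constant $c$ such that
\begin{equation}\label{bound}
\|d_z\varphi_E^T\|\le c\,(1+|T|)^{13}
\end{equation}
for all $T\in\R$ and all $z\in T^*N$ with $E(z)\le1$. In other words, all
Jacobi fields grow at most polynomially, uniformly in the geodesic.
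\end{theorem}

The entropy of the time $T$ map on $\{E=1\}$ is at most
$(2n-1)\log^+\max\|d\varphi_E^T\|$ (see \cite[\S3.2]{KH}). Dividing by $T$ and
letting $T\to\infty$, we get

\begin{corollary}\label{entropy}
The metric $ds^2_N$ has zero topological entropy. In particular, every closed
connected cohomogeneity one manifold of a compact connected Lie group has an
invariant metric with zero topological entropy.
\end{corollary}

\begin{remark}
Corollary \ref{entropy} is a dynamical counterpart of the theorem of Grove and
Halperin \cite{GH} that simply connected closed manifolds of cohomogeneity one
are rationally elliptic. It fails in cohomogeneity two. The connected sum of
two copies of $S^2\times S^2$ has an effective action of $T^2$ \cite{OR}, but
it is not rationally elliptic, so all its metrics have positive entropy.
\end{remark}

\begin{proof}[Proof of Theorem \ref{growth}]
The estimate (\ref{bound}) passes to products. It also passes from $M$ to $N$,
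because $Z\to T^*N$ is a submersion intertwining the flows and
$Z\cap\{E\le1\}$ is compact. So we consider a single factor and drop its index.
By reversibility and compactness we may assume $T\ge1$. The letter $c$ denotes
constants independent of $z$ and $T$.

The exponential map of a compact group is $1$-Lipschitz for a bi-invariant
metric. Apply (\ref{C}) to $G$, and also to the rotation group of $D_\pm$
before the reduction by $K_\pm$. On compact sets we get
\begin{equation}\label{linear}
\|d\varphi_C^\alpha\|\le c\,(1+|\alpha|),\qquad
\|d\varphi_{Q_\pm}^\beta\|\le c\,(1+|\beta|).
\end{equation}
This settles the homogeneous case. In the case (\ref{double}) it suffices, by
continuity, to consider points of the chambers. Note that $E\le1$ implies
$|p|\le1$, $C\le1$ and $Q_\pm\le\kappa$.

\smallskip
{\it Step 1: trajectories that are not transparent.} Such a trajectory lies in
$W_\pm$ and has $Q_\pm\ge E-C>0$. Since $uQ_\pm\le E-C$, it stays in the region
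$u\le1$, that is, $t\ge t_0$ with $t_0=t(1)>0$. Near it the flow is given by
(\ref{skew}).

A nonnegative function $f$ on $\R$ with bounded second derivative satisfies
Glaeser's inequality $(f')^2\le2f\sup|f''|$ \cite{Gl}. Apply this to $v'$, and
to $-u'$ multiplied by a cut-off function that vanishes near $0$ and equals $1$
for $t\ge t_0$. We get $(v'')^2\le c|v'|$ and $(u'')^2\le c|u'|$ for
$t\ge t_0$. At every point one of $u'$, $v'$ vanishes. Hence the potential
$V=Cv+Q_\pm u$ satisfies
$$
|V'|\le c,\qquad (V'')^2\le c\,|V'|\qquad\text{for }t\ge t_0 .
$$
By Lemma A of the Appendix, the linearized flow of $p^2+V$, with $C$ and
$Q_\pm$ frozen, has norm at most $cT^9$ on every subinterval of $[0,T]$.

Now take a variation of $z$ of unit length. The variations $\delta C$ and
$\delta Q_\pm$ are bounded. They add the bounded term
$-v'\delta C-u'\delta Q_\pm$ to the linearized equation for $\delta p$. By
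variation of constants, $|\delta t|+|\delta p|\le cT^{10}$ on $[0,T]$.
Consequently, in (\ref{skew}) we have
$$
|\alpha|+|\beta|\le cT,\qquad |\delta\alpha|+|\delta\beta|\le cT^{11}.
$$
Together with (\ref{linear}) this gives $\|d_z\varphi_E^T\|\le cT^{11}$.

\smallskip
{\it Step 2: transparent segments with both ends over the band.} The argument
of Step 1 applies to every trajectory of the model (\ref{model}) with
$\tilde E\le1$, now with $V=C\tilde v$. Use a product metric on
$T^*\R\times T^*P$ that is Euclidean on the first factor and $\Gamma$-invariant
on the second, so that $\Sigma$ acts by isometries. By Lemma \ref{unfold}, the
differential of the flow of $E$ along a transparent segment of duration at most
$T$, with both ends over the band, has norm at most $cT^{11}$.

\smallskip
{\it Step 3: transparent segments over a cap.} Let $\tau\le T$ be the duration
of the segment. The function $E-A_\pm-C$ vanishes to infinite order over the
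cap, so we may replace $E$ by $A_\pm+C$. Before reduction, the flow of the
latter is $\varphi_C^\tau\times\varphi_A^\tau$ on $T^*G\times T^*\R^{l+1}$. The
first factor is controlled by (\ref{linear}). For the second we may assume
$\tau\ge1$. Let $\lambda_\tau(q,\xi)=(q,\tau\xi)$. Since $A$ is quadratic in
$\xi$,
$$
\varphi_A^\tau=\lambda_\tau^{-1}\circ\varphi_A^1\circ\lambda_\tau .
$$
By Lemma \ref{cap} we have $\tau^2Q<\tau^2A\le L^2$. Hence $\lambda_\tau$ takes
the initial point into the compact set $\{t\le L,\ Q\le A\le L^2\}$, on which
$d\varphi_A^1$ is bounded. So the differential of the flow along the segment
has norm at most $cT$.

\smallskip
Finally, consider a transparent trajectory on $[0,T]$. If it does not meet the
band, Step 3 applies. Otherwise let $\tau_1$ and $\tau_2$ be the infimum and
the supremum of the times at which it is over the band. Step 3 applies to
$[0,\tau_1]$ and $[\tau_2,T]$, if these intervals are nontrivial. The estimate
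of Step 2 extends to $[\tau_1,\tau_2]$ by continuity. The product of the three
bounds is $cT^{13}$.
\end{proof}

\section{Examples: Exotic Spheres}

Grove and Ziller \cite{GZ} represented the Milnor spheres as quotients of
cohomogeneity one manifolds. Goette, Kerin and Shankar \cite{GKS} extended the
construction. They proved that every homotopy $7$-sphere is the quotient of a
$10$-dimensional cohomogeneity one manifold of the group
$S^3\times S^3\times S^3$ by a freely acting subgroup $S^3$. So all homotopy
$7$-spheres are of the form (\ref{N}).

Next, consider the Brieskorn manifolds
$$
W_d^{2k-1}=\{z\in\mathbb C^{k+1}\ \vert\ z_0^d+z_1^2+\dots+z_k^2=0,\ |z|=1\},
\qquad k\ge3 .
$$
The group $SO(2)\times SO(k)$ acts on $W_d^{2k-1}$ with cohomogeneity one
\cite{HH}. For odd $k$ and $d\equiv\pm3\pmod 8$ this manifold is the Kervaire
sphere \cite{Bri}, which is exotic whenever $k+1$ is not a power of $2$
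\cite{Bro}.

Our construction puts no condition on the codimensions of the singular orbits.
This gives access to the linear $S^7$-bundles over $S^8$, among which are
Shimada's exotic $15$-spheres \cite{Sh}. We need the following elementary fact.
For $S^4$, other actions of this kind are given in \cite{GZ}.

\begin{lemma}\label{bundles}
Let $d=4$ or $8$. On every principal $SO(d)$-bundle over $S^d$, the principal
action extends to a cohomogeneity one action of a compact connected group.
\end{lemma}

\begin{proof}
Let $\mathbb K=\R^d$ be the quaternions or the octonions, $D$ the unit ball of
$\mathrm{Im}\,\mathbb K$, and $S=\partial D$. The group $\Aut\mathbb K$, which
is $SO(3)$ or $G_2$, is transitive on $S$. Every element of $\pi_{d-1}(SO(d))$
is represented by a map
$$
\phi:S^{d-1}\to SO(d),\qquad \phi(x)y=x^jyx^k,\qquad j,k\in\Z
$$
(see \cite{Mi,Sh}). Put $\epsilon=(-1)^{j+k}$ and
$\psi(\theta,e)=\phi(\exp(\theta e/2))$ for $e\in S$. Then $\psi(\cdot,e)$ is a
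one-parameter subgroup, and
$$
\psi(2\pi,e)=\epsilon,\qquad
\psi(\theta,\gamma e)=\gamma\,\psi(\theta,e)\,\gamma^{-1}
\quad(\gamma\in\Aut\mathbb K).
$$
Let $M_-$ be the quotient of $\R\times D\times SO(d)$ by
$(\theta,q,g)\sim(\theta+2\pi,q,\epsilon g)$, and let
$M_+=D^2\times S\times SO(d)$. Glue their boundaries by
$$
[\theta,e,g]\mapsto(\exp(i\theta),e,\psi(\theta,e)g).
$$
The result is a principal bundle over $(S^1\times D)\cup(D^2\times S)=S^d$,
with $SO(d)$ acting from the right. An element
$(\vartheta,\gamma)\in\R/4\pi\Z\times\Aut\mathbb K$ acts on the two halves by
\begin{align*}
[\theta,q,g]&\mapsto[\theta+\vartheta,\gamma q,\gamma g],\\
(z,e,g)&\mapsto(\exp(i\vartheta)z,\gamma e,\psi(\vartheta,\gamma e)\gamma g).
\end{align*}
These actions agree on the boundary and commute with $SO(d)$. The orbits of the
product group are the level sets of $|q|$ and $|z|$, so the cohomogeneity is
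one.

It remains to identify the bundle. The equation $g=1$ defines a section over
the contractible set $(D^2\times S)\cup(\{\theta=0\}\times D)$. The sphere is
obtained from this set by attaching the cell $[0,2\pi]\times D$. On the
boundary of the cell the transition function equals $1$ for $\theta=0$, $\psi$
on $[0,2\pi]\times S$, and $\epsilon$ for $\theta=2\pi$. It is the composition
of $\phi$ with the map to $S^{d-1}$ that sends the two ends to $\pm1$ and
$(\theta,e)$ to $\exp(\theta e/2)$. The latter map has degree $\pm1$ and does
not depend on $j,k$. Hence all bundles occur.
\end{proof}

For $k\ge d-1$, the structure group of a linear $S^k$-bundle over $S^d$ reduces
to $SO(d)$. Its total space is therefore $(M\times S^k)/SO(d)$, with $M$ as in
Lemma \ref{bundles}, and is of the form (\ref{N}). Theorems \ref{integrable}
and \ref{growth} now give

\begin{corollary}
Each of the following manifolds has a smooth Riemannian metric with Liouville
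integrable geodesic flow, polynomially bounded Jacobi fields and zero
topological entropy:
\begin{itemize}
\item[(i)] all $28$ oriented homotopy $7$-spheres;
\item[(ii)] all Brieskorn manifolds $W_d^{2k-1}$, in particular all Kervaire
spheres;
\item[(iii)] all linear $S^k$-bundles over $S^4$ with $k\ge3$ and over $S^8$
with $k\ge7$, in particular all Shimada spheres.
\end{itemize}
\end{corollary}

\section*{Appendix: Systems with One Degree of Freedom}

Consider the Hamiltonian $\mathcal H=p^2+V(t)$ with a smooth potential $V$. Its
vector field is $X=(2p,-V')$. The following lemma shows that, if all equilibria
are degenerate in a quantitative sense, then the linearized flow grows
polynomially, uniformly up to the separatrices.

\begin{lemmaA}
Let $T\ge1$. Consider a trajectory on a time interval of length at most $T$,
along which
$$
|p|\le c_0,\qquad |V'|\le c_0,\qquad (V'')^2\le c_0|V'| .
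$$
Then every solution $\zeta=(\delta t,\delta p)$ of the linearized equations
satisfies $|\zeta(\tau)|\le c\,T^9|\zeta(\tau_0)|$ for all $\tau,\tau_0$ in the
interval, where $c$ depends only on $c_0$.
\end{lemmaA}

\begin{proof}
All constants below depend only on $c_0$. Put $\mu=p^4+|V'|^3$. This is a $C^1$
function of time, and
$$
|p|\le\mu^{1/4},\qquad |V'|\le\mu^{1/3},\qquad |V''|\le c\,\mu^{1/6}.
$$
Therefore
$$
|\dot\mu|\le4|p|^3|V'|+6|V'|^2|V''|\,|p|\le c\,\mu^{13/12}.
$$
Either the trajectory is an equilibrium and $\mu\equiv0$, or $\mu>0$ and
$\mu^{-1/12}$ is Lipschitz in time with a constant $c$. So at least one of the
following holds on the whole interval:
$$
\text{(a)}\quad\mu\le T^{-12},\qquad\qquad
\text{(b)}\quad\mu\ge((1+c)T)^{-12}.
$$

In case (a) we have $|V''|\le cT^{-2}$. The vector $(\delta t,T\delta p)$
satisfies a linear system whose coefficients are bounded by $c/T$. Gronwall's
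inequality gives $|\zeta(\tau)|\le cT|\zeta(\tau_0)|$.

In case (b) we have $|X|^{-1}\le cT^4$. Put
$Y=\nabla\mathcal H/|\nabla\mathcal H|^2$. Then $Y\perp X$ and $|Y|=|X|^{-1}$.
Since $V''$ is bounded, $|\dot Y|\le c|X|^{-1}$. Write
$\zeta=\zeta_1X+\zeta_2Y$ and normalize $|\zeta(\tau_0)|=1$. The coefficient
$\zeta_2=d\mathcal H(\zeta)$ is constant and $|\zeta_2|\le c$, while
$|\zeta_1(\tau_0)|\le cT^4$. The field $X$ is itself a solution of the
linearized equation $\dot\zeta=DX\,\zeta$, so
$$
\dot\zeta_1X=\zeta_2\,(DX\,Y-\dot Y),\qquad
|\dot\zeta_1|\le c\,|X|^{-2}\le cT^8 .
$$
Hence $|\zeta_1|\le cT^9$ on the interval, and $|\zeta|\le cT^9$.
\end{proof}

\end{document}
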